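\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\H{{\mathcal H}}
\def\d{{\partial}}
\def\e{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finite time smoothing by superlinear damping]
{Finite time smoothing for the wave equation with superlinear damping in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $\square u+|\d_tu|^{p-1}\d_tu=0$ in the unit ball of $\R^d$, with
finite energy data. For $\frac{d+1}{d-1}<p<\frac{d+2}{d-2}$, any positive
amount of angular regularity of the data turns into Sobolev regularity in all
variables after time $2$. On radial data, the flow is then compact if and only
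if $\frac{d+1}{d-1}\le p<\frac{d+2}{d-2}$. Inside this range, every radial
solution gains any number of derivatives below $\min(\beta,1)$, where
$\beta=\frac{d-1}2-\frac1{p-1}$. The corresponding estimate is sharp for
$\beta\le1$. For $\beta>1$, all radial weak solutions become strong solutions.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $B$ be the unit ball of $\R^d$, $d\ge2$. We study the regularity of the
real solutions of
\begin{equation}
\label{eq:pb}
\left\{
\begin{aligned}
&\d_t^2u-\Delta u+g(\d_tu)=0,\qquad (t,x)\in\R_+\times B,\\
&u\big|_{\d B}=0,\qquad (u,\d_tu)\big|_{t=0}=U_0=(u_0,u_1),
\end{aligned}
\right.
\end{equation}
where $g(s)=|s|^{p-1}s$ and $p>1$. Write $U=(u,\d_tu)$, and set
$$
\H=H^1_0(B)\times L^2(B),\quad \|U\|^2=\int_B|\nabla u|^2+|\d_tu|^2,\quad
\H^s=H^{1+s}(B)\times H^s(B).
$$
Lions and Strauss \cite{LS} proved that \eqref{eq:pb} defines a semigroup of
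contractions $S(t)$ on $\H$.

A linear friction does not regularize in finite time, since the equation can
then be solved backward. A superlinear friction acts strongly on waves that
focus. Joly, M\'etivier and Rauch showed that it can absorb wave trains at a
focal point or at a caustic \cite{JMR1,JMR2}, and Carles and Rauch proved the
absorption of short spherical pulses \cite{CR}. The work closest to ours is
\cite{JMR3}; see also \cite{Li}. It provides radial solutions in $\R^d$ which
are piecewise smooth at first, with a singularity on an incoming cone, and which
are smoother after this cone has focused.

These results concern data with a prescribed structure: a phase, a profile, or a
single front. To our knowledge, it was not known whether this smoothing is a
property of the flow on the energy space, how many derivatives it then provides,
or whether it survives without spherical symmetry. We address these three
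questions. Introduce
$$
\nu=\frac{d-1}2,\quad \alpha=\frac1{p-1},\quad \beta=\nu-\alpha,\quad
p_1=\frac{d+1}{d-1},\quad p_2=\frac{d+2}{d-2},
$$
with $p_2=\infty$ if $d=2$. Note that $\beta$ has the sign of $p-p_1$. For
$t>2$, the restriction of $S(t)$ to radial data behaves as follows.
\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$1<p<p_1$ & $p=p_1$ & $p_1<p<p_2$ & $p\ge p_2$\\
\hline
not compact & compact & compact, gain of derivatives & not compact\\
\hline
\end{tabular}
\end{center}
\medskip
The two thresholds have different origins.
\begin{itemize}
\item Below $p_1$, small oscillations cross the center and keep part of their
energy.
\item Above $p_1$, what leaves the center with wavelength $h$ has amplitude
$O(h^\beta)$. A ray needs time at most $2$ to reach the center, after which the
whole solution is made of such waves.
\item From $p_2$ on, the friction can freeze a concentrated displacement near
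the center. This obstructs regularity in space, but not in time.
\end{itemize}

We use characteristic variables, as in \cite{JMR3,CR}. With $r=|x|$, let
$$
v_\mp=r^\nu(\d_t\pm\d_r)u,\qquad b(r)=2^{-p}r^{-1-\beta(p-1)}.
$$
Thus $v_-$ is the incoming wave, $v_+$ is the outgoing wave, and
$v_-+v_+=2r^\nu\d_tu$. If $\Delta_\S$ is the Laplacian on $\S=\S^{d-1}$, then
\begin{equation}
\label{eq:sys}
\left\{
\begin{aligned}
&(\d_t\pm\d_r)v_\pm+b\,g(v_-+v_+)=\pm\frac\nu r\,v_\mp+r^{\nu-2}\Delta_\S u,\\
&(v_-+v_+)\big|_{r=1}=0.
\end{aligned}
\right.
\end{equation}
The angular regularity of $U_0\in\H$ is measured by
$$
\omega(\delta)=\sup\big\{\|U_0\circ R-U_0\|\ ;\ R\in SO(d),\ |R-I|\le\delta\big\}.
$$
This modulus says nothing about regularity in $r$. It vanishes for radial data.

\begin{theo}[Nonradial case]
\label{th:gen}
Let $p\ge p_1$, $T>2$ and $E>0$. There exist $\gamma=\gamma(d,p)>0$ and
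$C=C(d,p,T,E)$ with the following property. If $\|U_0\|\le E$ and
$\e:=\delta+\omega(\delta)\le1/2$, then for $t\ge T$ and $0<h\le\delta^{4p+4}$,
\begin{equation}
\label{eq:main}
\|U(t+h)-U(t)\|\le
\begin{cases}
C\e^\gamma&\text{if }p>p_1,\\
C|\log\e|^{-\gamma}&\text{if }p=p_1.
\end{cases}
\end{equation}
$\bullet$ If $p_1\le p<p_2$, a bounded subset of $\H$ on which
$\omega(\delta)\to0$ uniformly has a relatively compact image under $S(T)$.\\
$\bullet$ If $p_1<p<p_2$ and $\omega(\delta)=O(\delta^\kappa)$ with $\kappa>0$,
then $U(t)$ is bounded in $\H^\theta$ for $t\ge T$, for some
$\theta=\theta(d,p,\kappa)>0$.
\end{theo}

For radial data we identify the gain. For $0<h\le1$, let $m(h)=h^\beta$ if
$\beta<1$, $m(h)=h\log(e/h)$ if $\beta=1$, and $m(h)=h$ if $\beta>1$.

\begin{theo}[Radial case]
\label{th:rad}
Let $p>p_1$, $t_0>0$, $T>2$, and let $U_0\in\H$ be radial. Assume either
$$
\text{\rm(a)}\ \ p<p_2\text{ and }\|U_0\|\le E,\qquad\text{or}\qquad
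\text{\rm(b)}\ \ |\nabla u_0|+|u_1|\le E\,r^{-\alpha}.
$$
Then, with constants depending only on $d,p,E,t_0,T$,
\begin{align}
\label{eq:point}
|\d_tu|+|\d_ru|&\le Cr^{-\alpha}&&\text{for }t\ge t_0,\\
\label{eq:holder}
|v_\pm(t,r)-v_\pm(t,r')|&\le Cm(|r-r'|)&&\text{for }t\ge T.
\end{align}
$\bullet$ If $\beta\le1$, then $U(t)$ is bounded in $\H^s$ for $t\ge T$, for
every $s<\beta$.\\
$\bullet$ If $\beta>1$, then $U(t)$ is bounded in $H^2\times H^1_0$ and
$g(\d_tu(t))$ is bounded in $L^2$ for $t\ge T$.
\end{theo}

For instance, every radial finite energy solution of $\square u+(\d_tu)^3=0$ in
dimension three belongs to $H^s$ for all $s<3/2$ as soon as $t>2$. Under
assumption (a), the case $\beta>1$ occurs for $d\ge5$ and
$\frac{d-1}{d-3}<p<p_2$.

\begin{theo}[Optimality]
\label{th:opt}
Let $t>0$.\\
$\bullet$ The map $S(t)$ is not compact on $\H$, for any $p>1$.\\
$\bullet$ Its restriction to radial data is not compact if $t<2$, or if $p<p_1$,
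or if $p\ge p_2$.\\
$\bullet$ If $0<\beta\le1$ and $s>\beta$, the image under $S(t)$ of the radial
data satisfying {\rm(b)} with $E=1$ is not a bounded subset of $\H^s$.
\end{theo}

\begin{rema}
The data satisfying (b) form a bounded subset of $\H$. So the exponent
$\beta\le1$ is sharp under either assumption. We do not determine the best
$\theta$ in Theorem~\ref{th:gen}, nor the gain beyond one derivative when
$\beta>1$.
\end{rema}

\begin{rema}
Estimate \eqref{eq:point} is invariant under the scaling of the equation. By
(b), it holds for all radial data with bounded slope and velocity, for every
$p>p_1$, in every dimension. For $d=3$, radial solutions in the whole space with
regular data are known to stay regular \cite{WY}. For $d\ge4$,
\eqref{eq:point} bounds the strength of a possible singularity, but does not
exclude it.
\end{rema}

Section~\ref{sec:tools} contains three lemmas used throughout.
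Section~\ref{sec:point} establishes \eqref{eq:point}. The proofs of
Theorems~\ref{th:gen}, \ref{th:rad} and \ref{th:opt} occupy
Sections~\ref{sec:gen}, \ref{sec:rad} and \ref{sec:opt}.

\section{General estimates}
\label{sec:tools}

We take the following facts from \cite{LS} and \cite{L}. For $U_0\in\H$, the
solution belongs to $C(\R_+;\H)$, solves \eqref{eq:pb} in the sense of
distributions, and satisfies
\begin{equation}
\label{eq:energy}
\|U(t)\|^2+2\int_0^t\!\!\int_B|\d_tu|^{p+1}\le\|U_0\|^2.
\end{equation}
The distance in $\H$ between two solutions is nonincreasing. If
$u_0\in H^2\cap H^1_0$ and $u_1\in H^1_0\cap L^{2p}$, the solution is
\emph{strong}: all its derivatives of order at most two are in
$L^\infty_{\rm loc}(\R_+;L^2)$. Such data are dense, so it suffices to prove our
estimates for strong solutions.

The first lemma shows that a rough incoming wave does not make the outgoing wave
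rough, and conversely. We compare two neighboring outgoing rays at points which
lie on the same incoming ray. For $h>0$, define
$$
\tau_\pm F(t,r)=F(t\pm h,r-h),\qquad D_\pm F=\tau_\pm F-F.
$$
The angular variable is a parameter. The difference $D_\pm v_\mp$ is taken along
the rays that carry $v_\mp$, so it is controlled by the equation. The difference
$D_\pm v_\pm$ is the one that measures regularity.

\begin{lem}
\label{lem:transport}
Let $V_\pm$ be locally $H^1$ in $\{t\ge0,\ 0<r\le1\}$, and $V=V_-+V_+$. Suppose
$$
(\d_t\pm\d_r)V_\pm+b\,g(V)=f_\pm,\qquad V\big|_{r=1}=0.
$$
Then, wherever the differences are defined,
$(\d_t\pm\d_r)|D_\pm V_\pm|\le R_\pm$, with
\begin{equation}
\label{eq:R}
R_\pm=|D_\pm f_\pm|+|D_\pm b|\,|g(\tau_\pm V)|
+b\,|D_\pm g(V)|\,\mathbf 1_{\{|D_\pm V|\le|D_\pm V_\mp|\}}.
\end{equation}
Moreover, for $t\ge2h$,
\begin{equation}
\label{eq:bord}
D_-V_-(t,1)=D_+V_+(t-2h,1)+D_+V_-(t-2h,1)-D_-V_+(t,1).
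\end{equation}
\end{lem}

\begin{proof}
Apply $D_\pm$ to the equation for $V_\pm$:
$$
(\d_t\pm\d_r)D_\pm V_\pm+b\,D_\pm g(V)=D_\pm f_\pm-(D_\pm b)\,g(\tau_\pm V).
$$
Multiply by the sign of $D_\pm V_\pm=D_\pm V-D_\pm V_\mp$. Where
$|D_\pm V|>|D_\pm V_\mp|$, this is the sign of $D_\pm V$, hence that of
$D_\pm g(V)$, and the second term can be dropped. This gives \eqref{eq:R}.
Identity \eqref{eq:bord} says that $D_-V(t,1)=D_+V(t-2h,1)$. Both sides equal
$V(t-h,1-h)$.
\end{proof}

\begin{lem}
\label{lem:interp}
If $\|\phi_1\|_{L^{p+1}},\|\phi_2\|_{L^{p+1}}\le M$, then
$$
\|g(\phi_1)-g(\phi_2)\|_{L^1}\le C_pM^{p-1/p}\|\phi_1-\phi_2\|_{L^1}^{1/p}.
$$
\end{lem}

\begin{proof}
By H\"older's inequality, the left side is at most
$CM^{p-1}\|\phi_1-\phi_2\|_{L^{(p+1)/2}}$. Then use
$\|\phi\|_{L^{(p+1)/2}}\le\|\phi\|_{L^1}^{1/p}\|\phi\|_{L^{p+1}}^{1-1/p}$.
\end{proof}

The last lemma serves for the counterexamples.

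\begin{lem}
\label{lem:free}
Let $\phi$ be smooth on $[0,t]\times\overline B$ and vanish on $\d B$. Set
$\Phi=(\phi,\d_t\phi)$. Then
$$
\|S(t)\Phi(0)-\Phi(t)\|\le2\Big(\int_0^t\!\!\int_B|\d_t\phi|^{p+1}\Big)^{1/2}
+2\int_0^t\|\square\phi\|_{L^2}.
$$
\end{lem}

\begin{proof}
Let $U=S(\cdot)\Phi(0)$. Since $-g(s)(s-s')\le|s'|^{p+1}$, the energy identity
for $u-\phi$ gives
$$
\frac12\frac d{dt}\|U-\Phi\|^2\le\int_B|\d_t\phi|^{p+1}
+\|\square\phi\|_{L^2}\|U-\Phi\|.
$$
Integrate, and solve the quadratic inequality for $\sup_{[0,t]}\|U-\Phi\|$.
\end{proof}

\section{Pointwise bounds}
\label{sec:point}

In this section, $p>p_1$ and $u$ is a radial strong solution. Set
$$
w=\d_tu,\qquad z=\d_ru+\d_tu,\qquad y=\d_ru-\d_tu.
$$
These functions are continuous for $t\ge0$, $0<r\le1$. By the Sobolev inequality
for radial $H^1$ functions, on bounded time intervals,
\begin{equation}
\label{eq:apriori}
|z|+|y|=O(r^{-k})\quad\text{for every }k>d/2-1,
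\end{equation}
with a constant that depends on the $H^2$ norm. Along every ray,
\begin{equation}
\label{eq:zy}
(\d_t-\d_r)z=\frac\nu r(z+y)-g(w),\qquad
(\d_t+\d_r)y=-\frac\nu r(z+y)+g(w),
\end{equation}
and $z=y$ at $r=1$.

We first obtain, from the energy alone, a bound by a negative power of $r$ at
one well chosen time. A barrier then improves this power to $r^{-\alpha}$. The
first step rests on a local estimate in null coordinates. It combines the convex
energies available in one dimension (see \cite{CR,Ha}) with an iteration on
levels in the manner of De Giorgi. Let $\mathcal Q_\sigma=[-\sigma,\sigma]^2$.

\begin{lem}
\label{lem:local}
Let $z,y\in C(\mathcal Q_1)$ and $w=(z-y)/2$. Suppose that, along every
coordinate line,
$$
\d_\eta z=\lambda(z+y)-g(w),\qquad \d_\xi y=-\lambda(z+y)+g(w),
$$
where $|\lambda(\xi,\eta)|\le d$. Suppose also that, for some
$1\le M\le\Lambda$,
$$
\iint_{\mathcal Q_1}|z|+|y|+|w|^p\le M,\qquad
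\iint_{\mathcal Q_1}z^2+y^2\le\Lambda.
$$
Then $|z(0,0)|+|y(0,0)|\le C_\e M\Lambda^\e$ for every $\e>0$.
\end{lem}

\begin{proof}
The roles of $z$ and $y$ are symmetric. For $K\ge1$, let
$T_Ks=(|s|-K)_+\operatorname{sgn}s$ and
$$
e(K,\sigma)=\iint_{\mathcal Q_\sigma}(T_Kz)^2+(T_Ky)^2.
$$
The function $G=g(w)(T_{2K}z-T_{2K}y)$ is nonnegative, and
\begin{align*}
\tfrac12\d_\eta(T_{2K}z)^2+\tfrac12\d_\xi(T_{2K}y)^2+G
&=\lambda(z+y)(T_{2K}z-T_{2K}y)\\
&\le C\big((T_Kz)^2+(T_Ky)^2\big).
\end{align*}
Let $\sigma'=\sigma-\delta\ge1/2$. Multiply by a cutoff supported in
$\mathcal Q_\sigma$ and equal to $1$ on $\mathcal Q_{\sigma'}$, and integrate
over half planes $\{\eta<\eta_0\}$ or $\{\xi<\xi_0\}$. We get
\begin{multline}
\label{eq:cacc}
\iint_{\mathcal Q_{\sigma'}}G
+\sup_{|\eta|\le\sigma'}\int_{-\sigma'}^{\sigma'}(T_{2K}z)^2d\xi\\
+\sup_{|\xi|\le\sigma'}\int_{-\sigma'}^{\sigma'}(T_{2K}y)^2d\eta
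\le\frac C\delta\,e(K,\sigma).
\end{multline}

Let $A$ be the set of those $\eta$ for which $\sup_\xi|y(\xi,\eta)|>3K$. This
supremum is at most $\int(|y|+|\d_\xi y|)d\xi$, so $|A|\le CM/K$. We estimate
$\iint(T_{4K}z)^2$ in two parts. For $\eta\in A$, use the second term of
\eqref{eq:cacc}. If $\eta\notin A$ and $|z|>4K$, both $2|w|$ and
$|T_{2K}z-T_{2K}y|$ are at least $|z|-3K=K+|T_{4K}z|$. Hence
$G\ge2^{-p}K^{p-1}(T_{4K}z)^2$ there. With the same argument for $y$,
$$
e(4K,\sigma-\delta)\le\frac C\delta\Big(\frac MK+K^{1-p}\Big)e(K,\sigma).
$$

Let $K\ge K_0:=M\Lambda^\e$. Then $M/K\le K^{-\e/(1+\e)}$ and
$e(K,1)\le K^{1/\e}$. Iterate $n$ times with $\delta=1/(4n)$, where
$n=n(\e,p)$ is large, to obtain $e(4^nK,3/4)\le CK^{-p}$. Put
$K_1=3\cdot4^nK_0$. By the third term of \eqref{eq:cacc},
$$
\big|\{|\eta|\le1/2\ ;\ |y(0,\eta)|>L\}\big|\le CL^{-p-2}\qquad
\text{for }L\ge K_1.
$$
Therefore $\psi(\eta)=|T_{K_1}y(0,\eta)|$ satisfies
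$\int_{-1/2}^{1/2}\psi^p\le C$.

Finally let $\phi(\eta)=|T_{K_1}z(0,\eta)|$. Where $\phi>0$,
$$
\phi'\le d(2K_1+\phi+\psi)-g\Big(\frac{\phi-\psi}2\Big)
\le-c\phi^p+C(K_1+\psi^p).
$$
The function
$\big(c(p-1)(\eta+\frac12)\big)^{-\alpha}+C\int_{-1/2}^\eta(K_1+\psi^p)$ is a
supersolution which is infinite at $\eta=-1/2$. Thus $\phi(0)\le CK_1$.
\end{proof}

Define $k_0=\frac{dp}{p+1}-1$. Since $p>p_1$,
\begin{equation}
\label{eq:k0}
\max\Big(\alpha,\ \frac d2-1,\ \frac d{p+1}\Big)<k_0<d-1.
\end{equation}
Moreover, $k_0<\frac{p+1}{p-1}$ if and only if $p<p_2$.

\begin{prop}
\label{prop:time}
Let $\|U_0\|\le E$, $0<t_0\le1$ and $k>k_0$. There is $t_1\in[t_0/2,3t_0/4]$
such that
$$
|z(t_1,r)|+|y(t_1,r)|\le C(d,p,E,t_0,k)\,r^{-k},\qquad0<r\le1.
$$
\end{prop}

\begin{proof}
By \eqref{eq:energy} and the Hardy--Littlewood maximal inequality, we can choose
$t_1$ so that, with $w$ extended by zero for $t<0$,
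\begin{equation}
\label{eq:max}
\int_{t_1-s}^{t_1+s}\!\int_B|w|^{p+1}\le Cs\qquad\text{for all }s>0.
\end{equation}
From \eqref{eq:zy},
$$
(\d_t+\d_r)(r^{d-1}y)=r^{d-1}\Big(g(w)-\frac{d-1}r\,w\Big).
$$
The right side involves only $w$, and $r^{d-1}y$ vanishes at $r=0$ by
\eqref{eq:apriori}. Integrate along outgoing rays from the center, and apply
H\"older's inequality and \eqref{eq:max}. For $r\le t_0/4$, this yields
\begin{equation}
\label{eq:ymean}
\frac1r\int_{t_1-r}^{t_1+r}|y(t,r)|\,dt
\le Cr^{1-d}\big(r^{\frac d{p+1}}+r^{k_0}\big)\le Cr^{-k_0},
\end{equation}
where the last step uses \eqref{eq:k0}.

Extend $w$ oddly and $\d_ru$ evenly across $r=1$. Then \eqref{eq:zy} holds for
$1<r<2$, with $\nu/r$ replaced by $-\nu/(2-r)$. Fix $r_0\in(0,1]$, let
$\ell=t_0r_0/8$, and set
$$
t=t_1+\ell(\xi+\eta),\qquad r=r_0+\ell(\xi-\eta).
$$
The functions $\ell^\alpha z$ and $\ell^\alpha y$ solve the system of
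Lemma~\ref{lem:local}. By \eqref{eq:max}, the means of $|w|$ and $|w|^p$ over
$\mathcal Q_1$ are $O(r_0^{-d/(p+1)})$ and $O(r_0^{-1-k_0})$. The mean of $|y|$
is $O(r_0^{-k_0})$. This follows from \eqref{eq:ymean} if $r_0\le t_0/5$, and
from the energy bound otherwise. The energy also shows that the mean of
$z^2+y^2$ is $O(r_0^{-d})$.

Since $\alpha p=\alpha+1$ and $z=y+2w$, the lemma applies with
$M=Cr_0^{\alpha-k_0}$ and $\Lambda=Cr_0^{-d}$. It gives
$|z|+|y|\le C_\e r_0^{-k_0-d\e}$ at $(t_1,r_0)$.
\end{proof}

We now construct an invariant region, in the sense of \cite{CCS}, which depends
on $t$ and $r$.

\begin{prop}
\label{prop:barrier}
Under assumption {\rm(a)} or {\rm(b)}, estimate \eqref{eq:point} holds.
\end{prop}

\begin{proof}
Let $k_0\le k<d-1$, let $K\ge1$, and let $A(t)>0$ be $C^1$. Define
$$
W=\big(Kr^{-1-\alpha}+A(t)r^{-1-k}\big)^{1/p},\qquad
Q=\frac{Kr^{-\alpha}}{d-1-\alpha}+\frac{A(t)r^{-k}}{d-1-k}.
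$$
Then
\begin{equation}
\label{eq:QW}
\d_rQ+\frac{d-1}rQ=g(W),\qquad-\d_rW\ge\frac{\alpha W}r,\qquad
rW^{p-1}\ge K^{1-1/p}.
\end{equation}
For $K\ge K(d,p)$, the last inequality has two consequences. First,
$Q\ge rW^p/(d-1)\ge2W$. Second,
\begin{equation}
\label{eq:end}
g(s)-\frac{d-1}r\,s\le g(W)-\frac{d-1}r\,W\qquad\text{for all }s\le W,
\end{equation}
because the only local maximum of the left side has size $Cr^{-1-\alpha}$.

Suppose that, for $t\ge t_1$ and $0<r\le1$,
\begin{equation}
\label{eq:super}
\d_tQ-\d_rW>|\d_tW|.
\end{equation}
We claim that the inequalities
\begin{equation}
\label{eq:box}
|z|<Q+W,\qquad|y|<Q-W
\end{equation}
persist if they hold at $t_1$. By \eqref{eq:apriori}, they hold near $r=0$,
uniformly on bounded time intervals. If they fail, there is thus a first point
of equality, with $0<r\le1$. Changing $u$ into $-u$ if necessary, we have two
cases.

If $z=Q+W$, then $r<1$, since $z=y$ at $r=1$. Also $w\ge W$ and $z+y\le2Q$. By
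\eqref{eq:zy}, \eqref{eq:QW} and \eqref{eq:super},
$$
(\d_t-\d_r)z\le-\d_rQ<(\d_t-\d_r)(Q+W).
$$
If $y=Q-W$, then $w\le W$ and $z+y=2(Q-W+w)$. Using also \eqref{eq:end},
$$
(\d_t+\d_r)y\le\d_rQ<(\d_t+\d_r)(Q-W).
$$
In both cases \eqref{eq:box} fails at earlier points of the ray, which proves
the claim.

Assume (b). Approximate $\d_ru_0$ and $u_1$ by functions in $C_c^\infty(0,1)$
bounded by $2Er^{-\alpha}$. Take $k=k_0$, $t_1=0$, $A\equiv\e$, and $K$ large in
terms of $E$. Then \eqref{eq:super} holds, and \eqref{eq:box} holds initially.
Letting $\e\to0$ gives \eqref{eq:point} for all $t\ge0$.

Assume (a), and $t_0\le1$ without loss of generality. Choose $k$ with
$k_0<k<\min(d-1,\frac{p+1}{p-1})$, and take $t_1$ from
Proposition~\ref{prop:time}. Since $rW^{p-1}\ge1$,
$$
|\d_tQ|+|\d_tW|\le C|A'|r^{-k}.
$$
We have $1+(1+k)/p>k$, so there is $\vartheta\in(0,1)$ such that
$$
1+\frac{1+(1-\vartheta)\alpha+\vartheta k}p\ge k.
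$$
Bounding $W^p$ below by a weighted geometric mean of its two terms, we get
$W/r\ge(K^{1-\vartheta}A^\vartheta)^{1/p}r^{-k}$. Hence \eqref{eq:super} follows
from
$$
|A'|\le c\,K^{(1-\vartheta)/p}A^{\vartheta/p},
$$
with $c>0$ small. Take
$$
A(t)=\e+A_0\Big(\frac{t_0-t}{t_0-t_1}\Big)_+^{\,p/(p-\vartheta)}.
$$
By Proposition~\ref{prop:time}, we can fix $A_0$ so that \eqref{eq:box} holds at
$t_1$ for all $K\ge K(d,p)$. The differential inequality then holds for $K$
large, independently of $\e$. For $t\ge t_0$ we have $A=\e$, and we let
$\e\to0$.
\end{proof}

\section{The nonradial case}
\label{sec:gen}

We prove Theorem~\ref{th:gen}. The dissipation forces $v_-+v_+$ to be small on
some sphere near the center. Lemma~\ref{lem:transport} carries this information
outward, and then inward after the reflection. Angular regularity is needed only
to treat \eqref{eq:sys} as a system in $(t,r)$.

We may assume that $u$ is strong and that $\e$ is small, since the left side of
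\eqref{eq:main} is at most $2E$. We estimate $U(t+2h)-U(t)$, which suffices. Let
$\rho\in[2h,1/4]$ be chosen later. Unless stated otherwise, norms are taken for
$0\le t\le T+2$ and $\rho/2\le r\le1$, with the product measure on
$\R\times\R\times\S$. Differences are estimated for $t\le T+1$ and $r\ge\rho$.
We write $X\lesssim_\rho Y$ for $X\le C\rho^{-N}Y$, where $N=N(d,p)$.

\medskip
\noindent{\bf Angular regularization.}
Let $\Pi$ be the average over rotations against a smooth probability density on
$SO(d)$, supported in $\{|R-I|\le\delta\}$, whose second derivatives are
$O(\delta^{-2})$ in $L^1$. It is a contraction on each $L^q(\S)$, and
$\|\Delta_\S\Pi\|_{L^2\to L^2}\le C\delta^{-2}$. Since $u\circ R$ is again a
solution,
\begin{equation}
\label{eq:rot}
\|\d_tu(t)\circ R-\d_tu(t)\|_{L^2(B)}\le\omega(\delta)\qquad
\text{for }t\ge0,\ |R-I|\le\delta.
\end{equation}
The functions $V_\pm=\Pi v_\pm$ satisfy the assumptions of
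Lemma~\ref{lem:transport}, with
$$
f_\pm=\pm\frac\nu rV_\mp+r^{\nu-2}\Delta_\S\Pi u+f,\qquad
f=r^\nu\big(g(\Pi\d_tu)-\Pi g(\d_tu)\big).
$$
Compare each term of $f$ with $r^\nu g(\d_tu)$. By \eqref{eq:energy},
\eqref{eq:rot} and Lemma~\ref{lem:interp},
$\|f\|_{L^1}\lesssim_\rho\e^{1/p}$.

Applying $\Pi$ to \eqref{eq:sys} and using \eqref{eq:energy}, we also have
$$
\|(\d_t\pm\d_r)V_\pm\|_{L^{(p+1)/p}}\lesssim_\rho\delta^{-2}.
$$
Integrate along rays. For the trace at $r=1$, use H\"older's inequality in the
layer $1-h<r<1$. Since $h\le\delta^{4p+4}$,
\begin{equation}
\label{eq:along}
\|D_\pm V_\mp\|_{L^1}+\|D_\pm V_\mp|_{r=1}\|_{L^1}
\lesssim_\rho\delta^{-2}h^{1/(p+1)}\le\e.
\end{equation}
We can now bound the three terms of \eqref{eq:R}. For the first, use
\eqref{eq:along}, the bound on $f$, and $\|D_\pm u\|_{L^2}\lesssim_\rho h$. The
second is $\lesssim_\rho h$ in $L^1$. For the third, apply
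Lemma~\ref{lem:interp} to $\tau_\pm V$ and $V$ on the set
$\{|D_\pm V|\le|D_\pm V_\mp|\}$. Both functions are $\lesssim_\rho1$ in
$L^{p+1}$, since $V=2r^\nu\Pi\d_tu$. Altogether,
\begin{equation}
\label{eq:Rsmall}
\|R_\pm\|_{L^1}\lesssim_\rho\e^{1/p}.
\end{equation}

\medskip
\noindent{\bf Absorption near the center.}
By \eqref{eq:energy},
$$
\int_0^\infty\!\!\int_0^1\!\!\int_\S b\,|V|^{p+1}\le E^2.
$$
The weight $b$ is not integrable at $0$, because $p\ge p_1$. Set
$$
\mu=\Big(\int_\rho^{\sqrt\rho}b\,dr\Big)^{-\frac1{p+1}}\le
\begin{cases}
C\rho^{\beta(p-1)/(p+1)}&\text{if }p>p_1,\\
C|\log\rho|^{-1/(p+1)}&\text{if }p=p_1,
\end{cases}
$$
and $\Theta=\mu+\rho^{-N}\e^{1/p}$, with $N$ large. We have
$$
|D_+V_+|\le|\tau_+V|+|V|+|D_+V_-|.
$$
Integrate over $[0,T+1]\times\S$, and average in $r\in[\rho,\sqrt\rho]$ against
$b\,dr$. By H\"older's inequality, \eqref{eq:along} and $b(r)\le b(r-h)$, there
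is $r_*\in[\rho,\sqrt\rho]$ such that
$$
\|D_+V_+(\cdot,r_*)\|_{L^1([0,T+1]\times\S)}\le C\Theta.
$$

\medskip
\noindent{\bf Propagation.}
Use Lemma~\ref{lem:transport} and \eqref{eq:Rsmall} along outgoing rays:
$$
\|D_+V_+(\cdot,r)\|_{L^1([1,T+1]\times\S)}\le C\Theta,\qquad\sqrt\rho\le r\le1.
$$
By \eqref{eq:bord} and \eqref{eq:along}, the same bound holds for
$D_-V_-(\cdot,1)$ on $[1+2h,T+1]\times\S$. Along incoming rays, it gives
$$
\|D_-V_-(\cdot,r)\|_{L^1([2+2h,T+1]\times\S)}\le C\Theta,\qquad
\sqrt\rho\le r\le1.
$$
Now observe that
$$
V(t+2h,r)-V(t,r)=D_+V(t,r)-D_-V(t+2h,r).
$$
Let $\phi(t)=u(t+2h)-u(t)$ and $J=[1+T/2,T]$. For small $h$, this interval lies
in $[2+2h,T]$. We combine the last three displays with \eqref{eq:along} and
\eqref{eq:rot}, and use the energy bound in $\{r<\sqrt\rho\}$. Since
$r^{d-1}\Pi\d_tu=r^\nu V/2$,
$$
\|\d_t\phi\|_{L^1(J\times B)}\le C\big(\Theta+\rho^{d/4}\big).
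$$
Choose $\rho=\e^{1/(2Np)}$, which lies in $[2h,1/4]$ for small $\e$. The right
side is then bounded by a positive power of $\e$ if $p>p_1$, and of
$1/|\log\e|$ if $p=p_1$. As $\d_t\phi$ is bounded in $L^{p+1}$, the same is true
of $\|\d_t\phi\|_{L^2(J\times B)}$, with a smaller power.

\medskip
\noindent{\bf From the velocity to the energy.}
Let $0\le\zeta\in C_c^\infty(J)$ have integral one. Multiply the equation for
$\phi$ by $\zeta\phi$:
$$
\iint\zeta|\nabla\phi|^2=\iint\zeta|\d_t\phi|^2+\zeta'\phi\,\d_t\phi
-\zeta\phi\,\big(g(\d_tu(\cdot+2h))-g(\d_tu)\big).
$$
Since $\|\phi\|_{L^{p+1}(\R_+\times B)}\le2h\|\d_tu\|_{L^{p+1}(\R_+\times B)}$,
the last two terms are $O(h)$. This bounds $\int\zeta\|U(t+2h)-U(t)\|^2dt$. The
norm is nonincreasing in $t$, and \eqref{eq:main} follows.

\medskip
\noindent{\bf Regularity in space.}
Let $p<p_2$, and $(\bar u,\bar w)=h^{-1}\int_t^{t+h}U$. Then
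$$
\bar w=\frac{u(t+h)-u(t)}h,\qquad
\Delta\bar u=\frac{\d_tu(t+h)-\d_tu(t)}h+\frac1h\int_t^{t+h}g(\d_tu).
$$
So $\bar w$ is $O(1/h)$ in $H^1$. By elliptic regularity, $\bar u$ is $O(1/h)$
in $W^{2,(p+1)/p}\subset H^{1+\sigma}$, where
$\sigma=1-\frac{d(p-1)}{2(p+1)}\in(0,1)$. Take $h=\delta^{4p+4}$. The distance
in $\H$ from $U(t)$ to a ball of radius $C/h$ in $\H^\sigma$ is then at most the
right side of \eqref{eq:main}.

If $\omega(\delta)\to0$ uniformly, the set of the $U(T)$ is therefore totally
bounded. If $p>p_1$ and $\omega(\delta)=O(\delta^\kappa)$, this distance is
$O(h^{\gamma'})$ for some $\gamma'>0$. Real interpolation then gives a bound in
$\H^\theta$ for $\theta<\sigma\gamma'/(1+\gamma')$. Theorem~\ref{th:gen} is
proved.\qed

\section{The radial case}
\label{sec:rad}

To complete the proof of Theorem~\ref{th:rad}, we repeat the propagation
argument in $L^\infty$. Take $t_0\le(T-2)/2$ and $h\le\min(1,t_0)/4$. Larger
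increments in \eqref{eq:holder} are covered by \eqref{eq:point}. By
Proposition~\ref{prop:barrier} and \eqref{eq:sys}, for $t\ge t_0$,
\begin{equation}
\label{eq:size}
|v_\pm|\le Cr^\beta,\qquad|(\d_t\pm\d_r)v_\pm|\le Cr^{\beta-1}.
\end{equation}
Apply Lemma~\ref{lem:transport} with $V_\pm=v_\pm$ and $f_\pm=\pm\nu v_\mp/r$.
For $r\ge2h$ and $t\ge t_0+h$, \eqref{eq:size} and \eqref{eq:R} give
$$
|D_\pm v_\mp|\le Chr^{\beta-1}\le Cm(h),\qquad R_\pm\le Chr^{\beta-2}.
$$
At $r=2h$ we have $|D_+v_+|\le Ch^\beta$. Integrating along outgoing rays,
$$
|D_+v_+|\le Ch^\beta+Ch\int_{2h}^1r^{\beta-2}dr\le Cm(h)
\qquad\text{for }r\ge2h,\ t\ge1+t_0.
$$
By \eqref{eq:bord}, $|D_-v_-(t,1)|\le Cm(h)$ for $t\ge1+t_0+2h$. Along incoming
rays, the same bound holds for $r\ge2h$ and $t\ge2+t_0+2h$.

All four differences $D_\pm v_+$, $D_\pm v_-$ are now $O(m(h))$. Since
$\tau_+\tau_-$ is the translation by $2h$ in $r$,
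$$
|v_\pm(t,r-2h)-v_\pm(t,r)|\le Cm(h)\qquad\text{for }t\ge T,\ r\ge3h.
$$
For $2h<r<3h$, this follows from \eqref{eq:size}. This proves \eqref{eq:holder}.

Each first derivative of $u$ has the form
$F(x)=r^{-\nu}(v_-\pm v_+)\chi(x/r)$, with $\chi$ smooth. If $x,x'\in B$ and
$|x-x'|\le h\le|x|/2$, then \eqref{eq:holder} and \eqref{eq:size} imply
$$
|F(x)-F(x')|\le C|x|^{-\nu}m(h).
$$
The function $|x|^{-\nu}$ is in $L^2(B)$, and the $L^2$ norm of $F$ on
$\{|x|\le3h\}$ is $O(h^{\beta+1/2})$. Hence the $L^2$ modulus of continuity of
$F$ is $O(m(h))$. So $F$ is bounded in $H^s$ for $s<\min(\beta,1)$, and in $H^1$
if $\beta>1$. In the latter case, $|g(\d_tu)|\le Cr^{-1-\alpha}$ is bounded in
$L^2$. All these bounds pass to limits of strong solutions.\qed

\section{Optimality}
\label{sec:opt}

We prove Theorem~\ref{th:opt}. Suppose that functions $\phi_n$ as in
Lemma~\ref{lem:free} have the following properties:
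\begin{itemize}
\item $\Phi_n(0)$ is bounded in $\H$, $\Phi_n(t)\rightharpoonup0$, and
$\|\Phi_n(t)\|\ge c>0$;
\item $\d_t\phi_n$ is bounded in $L^{p+1}([0,t]\times B)$, and
$\square\phi_n\to0$ in $L^1([0,t];L^2)$.
\end{itemize}
Let $U_n$ be the solution with data $\e\Phi_n(0)$. By Lemma~\ref{lem:free},
$$
\limsup_{n\to\infty}\|U_n(t)-\e\Phi_n(t)\|\le C\e^{(p+1)/2}.
$$
For small fixed $\e$, it follows that
$\liminf\langle U_n(t),\Phi_n(t)\rangle>0$. Then $U_n(t)$ has no convergent
subsequence. We use this observation three times.

\medskip
\noindent{\bf General data.}
We use random signs, as in \cite{BL}. Let $e_j$ be an orthonormal basis of
Dirichlet eigenfunctions, with nondecreasing eigenvalues $\lambda_j^2$. The
Dirichlet heat kernel is dominated by that of $\R^d$. Together with Weyl's law,
this gives $\sum_{j\le n}e_j^2\le C\lambda_n^d\le Cn$. By Khintchine's
inequality, the signs in
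$$
\phi_n(s,x)=n^{-1/2}\sum_{j\le n}\pm\lambda_j^{-1}\sin(\lambda_js)\,e_j(x)
$$
can be chosen so that $\d_t\phi_n$ is bounded in $L^{p+1}([0,t]\times B)$. These
are free waves of norm one which tend weakly to zero.

\medskip
\noindent{\bf The case $t<2$.}
Let $0\ne\chi\in C_c^\infty((0,2-t))$ and
$F_n(\sigma)=\chi(\sigma)\cos n\sigma$. Take
$$
\phi_n(s,r)=n^{-1}r^{-\nu}\big(F_n(r-s)-F_n(2-r-s)\big).
$$
For $0\le s\le t$, this function vanishes at $r=1$ and in a fixed neighborhood
of $r=0$. Its first derivatives are bounded, and $\square\phi_n=O(1/n)$. At time
$t$, the arguments $r-t$ and $2-r-t$ together cover the support of $\chi$. So
$\|\Phi_n(t)\|$ has a positive limit, while $\Phi_n(t)\rightharpoonup0$.

\medskip
\noindent{\bf The case $p<p_1$.}
Now let $e_n$ be the normalized radial eigenfunctions, with eigenvalues
$\lambda_n^2$, and $\phi_n=\lambda_n^{-1}\sin(\lambda_ns)\,e_n$. The standard
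bounds for Bessel functions give $|e_n|\le C(r+1/\lambda_n)^{-\nu}$, whence
\begin{equation}
\label{eq:bessel}
\int_B|e_n|^{p+1}\le C\int_0^1(r+1/\lambda_n)^{-1-\beta(p-1)}dr.
\end{equation}
This is bounded when $\beta<0$.

\medskip
\noindent{\bf The case $p\ge p_2$.}
Let $\psi\in C_c^\infty(B)$ be radial with $\|\nabla\psi\|_{L^2}=1$, and
$\psi_n(x)=n^{d/2-1}\psi(nx)$. Then $\psi_n\rightharpoonup0$ in $H^1_0$, and
$\Delta\psi_n$ is bounded in $L^{(p+1)/p}$ because $p\ge p_2$. Let $u_n$ be the
solution with data $(A\psi_n,0)$. By \eqref{eq:energy},
$$
\Big|\int_B\nabla u_n(t)\cdot\nabla\psi_n-A\Big|
=\Big|\int_0^t\!\!\int_B\d_tu_n\,\Delta\psi_n\Big|\le C_t\,A^{2/(p+1)}.
$$
For large fixed $A$, this is at most $A/2$. So $u_n(t)$ has no convergent
subsequence in $H^1_0$.

\medskip
\noindent{\bf The exponent $\beta$.}
Let $0<\beta\le1$. With radial eigenfunctions again, take the data
$(0,\e\lambda_n^{-\beta}e_n)$. They satisfy (b) with $E=1$ for small $\e$. The
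right side of \eqref{eq:bessel} is $O(\lambda_n^{\beta(p-1)})$. By
Lemma~\ref{lem:free}, the solution at time $t$ differs from the free wave by at
most $C\e^{(p+1)/2}\lambda_n^{-\beta}$. For small fixed $\e$, its component on
the mode $e_n$ thus has norm at least $\e\lambda_n^{-\beta}/2$.

Decreasing $s$, we may assume $\beta<s<3/2$ and $s\ne1/2$. Both components of
these strong solutions vanish on $\d B$. So their $\H^s$ norm is equivalent to
the norm defined by the spectral decomposition. It is therefore at least
$c\,\e\lambda_n^{s-\beta}$, which tends to infinity. This ends the proof of
Theorem~\ref{th:opt}.\qed

\begin{thebibliography}{JMR00b}

\bibitem[BL13]{BL}
N.~Burq and G.~Lebeau, \emph{Injections de Sobolev probabilistes et
applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013).

\bibitem[CR04]{CR}
R.~Carles and J.~Rauch, \emph{Focusing of spherical nonlinear pulses in
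$\R^{1+3}$, III. Sub and supercritical cases}, Tohoku Math. J. \textbf{56}
(2004), 393--410.

\bibitem[CCS77]{CCS}
K.~N. Chueh, C.~C. Conley and J.~A. Smoller, \emph{Positively invariant regions
for systems of nonlinear diffusion equations}, Indiana Univ. Math. J.
\textbf{26} (1977).

\bibitem[Har09]{Ha}
A.~Haraux, \emph{$L^p$ estimates of solutions to some non-linear wave equations
in one space dimension}, Int. J. Math. Model. Numer. Optim. \textbf{1} (2009).

\bibitem[JMR95]{JMR1}
J.-L. Joly, G.~M\'etivier and J.~Rauch, \emph{Focusing at a point and absorption
of nonlinear oscillations}, Trans. Amer. Math. Soc. \textbf{347} (1995).

\bibitem[JMR00a]{JMR2}
J.-L. Joly, G.~M\'etivier and J.~Rauch, \emph{Caustics for dissipative
semilinear oscillations}, Mem. Amer. Math. Soc. \textbf{144} (2000), no.~685.

\bibitem[JMR00b]{JMR3}
J.-L. Joly, G.~M\'etivier and J.~Rauch, \emph{Nonlinear hyperbolic smoothing at
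a focal point}, Michigan Math. J. \textbf{47} (2000).

\bibitem[Lia09]{Li}
K.~Liang, \emph{Hyperbolic smoothing effect for semilinear wave equations at a
focal point}, J. Hyperbolic Differ. Equ. \textbf{6} (2009).

\bibitem[Lio69]{L}
J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux
limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem[LS65]{LS}
J.-L. Lions and W.~A. Strauss, \emph{Some non-linear evolution equations}, Bull.
Soc. Math. France \textbf{93} (1965), 43--96.

\bibitem[WY16]{WY}
K.~Wakasa and B.~Yordanov, \emph{Global regularity for supercritical nonlinear
dissipative wave equations in 3D}, arXiv:1606.06886.

\end{thebibliography}

\end{document}
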